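\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{construction}[equation]{Construction}
\newtheorem{notation}[equation]{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\cs}{\mathbin{\#}}

\begin{document}
\title{Knotted surfaces with $s$-cobordant exteriors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper shows that the topological type of a knotted surface in $S^4$ is not determined by the $s$-cobordism class of its exterior. For every $n$ and every sufficiently large $g$, we construct $n$ locally flat, closed, connected, oriented surfaces of genus $g$ in $S^4$ whose exteriors are $s$-cobordant relative to the boundary but pairwise nonhomeomorphic. The proof converts pairs of aspherical $4$-manifolds obtained from the Davis reflection trick into $s$-concordant surfaces, in such a way that each manifold can be recovered, up to homeomorphism, from a canonical irregular branched cover. We apply this construction to the recent counterexamples to the $4$-dimensional Borel conjecture.
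\end{abstract}

\maketitle

\section{Introduction}

Topological classifications of knotted surfaces usually proceed by classifying their exteriors. This approach shows that an orientable surface in $S^4$ with knot group $\Z$ is unknotted if it has genus zero~\cite{FQ} or genus at least three~\cite{CP}; see~\cite{Jab} for an account that includes Conway's recent work in genus one and two. It has also been applied to nonorientable surfaces with group $\Z_2$~\cite{COP} and to homotopy ribbon discs with solvable group~\cite{CPdiscs}.

The general method has three steps. One extends a homeomorphism between the boundaries of two exteriors to a homotopy equivalence, uses surgery theory to obtain an $s$-cobordism, and shows that this $s$-cobordism is a product. Conway and Kasprowski solved the extension problem for $4$-manifolds with $\pi_1$-surjective boundary and large classes of fundamental groups~\cite{CK}. Their homeomorphism classifications additionally require the group to be good, since this is needed in the third step. For other groups, classifications of surfaces stop at $s$-concordance; see for instance~\cite[Chapters 14 and 17]{Hillman}.

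Recent preprints show that amenable groups are good~\cite{Krushkal}, that nonabelian free groups are not~\cite{OAIdisc}, and that homotopy equivalent closed aspherical $4$-manifolds need not be homeomorphic~\cite{OAI}. These results do not decide whether the third step can fail for surfaces in $S^4$, where the ambient manifold is simply connected and is determined by its homotopy type. This article shows that it does fail, and that the resulting surfaces can be inequivalent.

\subsection{Inequivalent $s$-concordant surfaces}

A \emph{surface knot} is a closed, connected, oriented, locally flat surface in $S^4$. Two surface knots are \emph{equivalent} if some homeomorphism of $S^4$ takes one to the other; no condition is placed on orientations. They are \emph{$s$-concordant} if they cobound a locally flat $\Sigma\times I\subset S^4\times I$ whose exterior is an $s$-cobordism relative to the boundary.

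\begin{theorem}\label{thm:Main}
For every $n\geq 1$ there is a $g_0$ such that, for every $g\geq g_0$, there are surface knots $\Sigma_0,\ldots,\Sigma_n\subset S^4$ of genus $g$ with the following properties.
\begin{itemize}
\item The $\Sigma_i$ are pairwise $s$-concordant. In particular, their exteriors are simple homotopy equivalent relative to the boundary.
\item The exteriors of the $\Sigma_i$ are pairwise nonhomeomorphic. In particular, no two of the $\Sigma_i$ are equivalent, or topologically isotopic.
\end{itemize}
\end{theorem}

These surfaces share their knot group, peripheral system, relative $k$-invariant and equivariant intersection form. By the stable $s$-cobordism theorem~\cite{Quinn,FQ}, they become equivalent after $S^4$ is stabilised with copies of $S^2\times S^2$. To our knowledge, they are the first surfaces in $S^4$ that are $s$-concordant without being topologically isotopic.

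\subsection{Reflection manifolds and branched covers}

The reflection trick of Davis~\cite{Davis} assembles a closed aspherical manifold out of copies of a compact aspherical one, called chambers. A \emph{reflection pair} $(M_0,M_1)$ consists of two such $4$-manifolds, whose chambers have the homotopy type of a graph. The second is obtained from the first by replacing every other chamber by a manifold that is homotopy equivalent to it relative to the boundary. The precise definition is in Section~\ref{sub:Reflection}.

A branched cover is \emph{simple} if the monodromy of every meridian is a transposition. Our main technical result is the following.

\begin{theorem}\label{thm:Realisation}
Let $(M_0,M_1)$ be a reflection pair and let $n\geq 1$. There are integers $d$ and $g_0$ such that, for every $g\geq g_0$, there are pairwise $s$-concordant surface knots $\Sigma_0,\ldots,\Sigma_n$ of genus $g$ with the following properties.
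\begin{enumerate}
\item Up to equivalence of covers, $S^4$ has exactly one connected simple $d$-fold cover branched along $\Sigma_i$. Its total space is homeomorphic to
$$ (\#^{i}M_1)\cs(\#^{n-i}M_0)\cs(\#^{n}{-M_0})\cs R_i,$$
where $R_i$ is a closed $4$-manifold with $\cd(\pi_1(R_i))\leq 2$.
\item If $\Sigma_i$ and $\Sigma_j$ are equivalent for some $i\neq j$, then $M_0$ and $M_1$ are homeomorphic.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem~\ref{thm:Main} follows by applying Theorem~\ref{thm:Realisation} to the nonhomeomorphic manifolds of the recent preprint~\cite{OAI}. We quote that result as Theorem~\ref{thm:OAI} and do not reprove it. The proof of Theorem~\ref{thm:Realisation} is independent of~\cite{OAIdisc,OAI}. The construction produces surfaces of large genus with complicated groups. It does not decide whether $s$-concordant $2$-spheres are equivalent, and we do not claim that the $\Sigma_i$ are smoothable.
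\end{remark}

The use of branched covers to detect exotic surfaces goes back to Finashin, Kreck and Viro~\cite{FKV}. Piergallini~\cite{Piergallini} and Iori--Piergallini~\cite{IP} proved that every closed oriented PL $4$-manifold is a simple branched cover of $S^4$, but these results do not provide the control that we need. The cover must be trivial over a prescribed submanifold, the branch set must be connected and orientable, and the cover must be determined by the branch set alone.

The obvious ways of arranging these properties add copies of $S^2\times S^2$ to the total space, and enough such summands erase the difference between $M_0$ and $M_1$. The main idea of the proof is to use the fact that a tube attached to the branch set induces surgery on a single loop in the total space, as in work of Montesinos~\cite{Montesinos}, and that this loop can be prescribed freely. We make these loops spell the relators of an aspherical presentation. The resulting summand can then be cancelled, because every compact subset of its universal cover embeds in $S^4$.

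\subsection*{Organisation}
Section~\ref{sec:Outline} states the four steps of the argument and deduces Theorems~\ref{thm:Main} and~\ref{thm:Realisation} from them. Section~\ref{sec:Surface} constructs a cover branched along an oriented surface, and Section~\ref{sec:Sphere} turns its base into $S^4$. Section~\ref{sec:Tubes} makes the surface connected and the cover unique. Section~\ref{sec:Cancel} proves the cancellation result.

\subsection*{Conventions}
Manifolds are topological and oriented, and submanifolds are locally flat. Homeomorphisms are allowed to reverse orientation. We use general position, the Schoenflies theorem, and the fact that homotopic embeddings of a closed $1$-manifold in a $4$-manifold are isotopic~\cite{FQ}.

We write $Q_k:=\#^k S^1\times S^3$. \emph{Adding a neck} to a $4$-manifold means removing two open balls and gluing in $S^3\times I$, compatibly with the orientations. If closed connected $4$-manifolds are joined by necks to form a connected manifold, then the result is their connected sum with some $Q_k$.

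\section{The construction in terms of covering data}\label{sec:Outline}

This section introduces the objects involved in the construction and states the intermediate results. Their proofs occupy Sections~\ref{sec:Surface}--\ref{sec:Cancel}.

\subsection{Reflection pairs}\label{sub:Reflection}

Let $S$ be a closed connected $3$-manifold with a \emph{flag} triangulation, meaning that any set of pairwise adjacent vertices spans a simplex. The $3$-cell dual to a vertex $s$ is denoted $S_s$ and called a \emph{panel}.

\begin{definition}\label{def:Labelling}
A \emph{labelling} of $S$ consists of a finite $\Z_2$-vector space $A$ and a spanning family $(a_s)$ in $A$, indexed by the vertices of $S$, such that
\begin{enumerate}
\item the labels of the vertices of each simplex are linearly independent;
\item there is a linear map $\ell\colon A\to\Z_2$ with $\ell(a_s)=1$ for every $s$;
\item for each edge $st$, there is a linear map $\lambda_{st}\colon A\to\Z_2$ that vanishes on $a_s$ and $a_t$ and satisfies $\lambda_{st}(a_u)=1$ for each vertex $u$ of the link of $st$.
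\end{enumerate}
\end{definition}

The third condition is only needed to orient our surfaces. A \emph{graph filling} of $S$ is a compact $4$-manifold $V$ with $\partial V=S$ that is homotopy equivalent to a connected graph, and for which $\pi_1(S)\to\pi_1(V)$ is surjective.

\begin{construction}\label{cons:Reflection}
Fix a labelling of $S$ and graph fillings $V_0,V_1$ such that $\id_S$ extends to a homotopy equivalence $V_0\to V_1$. For $\varepsilon\in\{0,1\}$, set
$$ M_\varepsilon:=\Big(\bigsqcup_{a\in A}\{a\}\times V_{\varepsilon\ell(a)}\Big)\Big/\sim,\qquad (a,x)\sim(a+a_s,x)\ \text{ for } x\in S_s.$$
Near a point that lies in exactly $j$ panels, the chambers fit together as the $2^j$ orthants of $\R^j\times\R^{4-j}$. Thus $M_\varepsilon$ is a closed connected $4$-manifold. It is oriented by giving the chamber indexed by $a$ the sign $(-1)^{\ell(a)}$. We call $(M_0,M_1)$ a \emph{reflection pair}.
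\end{construction}

The manifolds $M_0$ and $M_1$ are homotopy equivalent, and they are aspherical by~\cite{Davis}; see also Lemma~\ref{lem:DavisPlanar}. The following is~\cite[Theorem 1.1]{OAI}, together with the construction in Sections~3 and~4 of that paper.

\begin{theorem}[\cite{OAI}]\label{thm:OAI}
There is a reflection pair $(M_0,M_1)$ such that $M_0$ and $M_1$ are not homeomorphic.
\end{theorem}

\begin{remark}
We match our terminology with that of~\cite{OAI}, and fix some choices that the construction leaves free. The manifold $S$ is the double cover $S_2$ of the boundary of the chamber constructed there. Its triangulation is lifted from a flag-no-square triangulation $\mathcal L$, which may be taken as fine as one wishes, and each vertex carries the label of its image. The filling $V_0$ is the filling $V$ of $S_2$. The filling $V_1$ is obtained by composing the boundary identification with the deck involution $\delta$. Both are homotopy equivalent, relative to the boundary, to the same Poincar\'e chamber.

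The space $A$ is the quotient of the vector space on the vertices of $\mathcal L$ by eight vectors $c_0,\ldots,c_7$. The support of $c_i$ consists of a vertex of a fixed tetrahedron and a set $T_i$ of $16\cdot 2^i-1$ other vertices. The $T_i$ are only required to be disjoint from each other and from that tetrahedron. Condition~(1) is proved in~\cite{OAI}, and (2) holds because each $c_i$ has support of even size.

To obtain (3), take $\mathcal L$ to have seventeen disjoint tetrahedra, and let each $T_i$ contain the vertices of two of them. By flagness, a tetrahedron whose vertices lie in the closed star of an edge contains that edge. Hence no $T_i$ lies in such a star. The support of a nonzero linear combination of the $c_i$ contains some $T_i$, so the labels in each such star are independent. This gives (3).

Finally, the twisting in~\cite{OAI} is specified by a nonzero linear map $A\to\Z_2$, and we take this map to be $\ell$. What is needed of it is that $A$ and its graph $\{a\delta^{\ell(a)}\}$ be nonconjugate in $\operatorname{Out}(\pi_1(M_0))$. This holds for any nonzero map: each $a_s$ lifts to an automorphism of finite order, whereas no $a\delta$ does, so the two subgroups contain different numbers of elements with such a lift.
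\end{remark}

We record a standard consequence of surgery theory; compare~\cite[Section 11.6]{FQ}.

\begin{lemma}\label{lem:sCob}
The fillings $V_0$ and $V_1$ are $s$-cobordant relative to the boundary.
\end{lemma}
\begin{proof}
Set $F:=\pi_1(V_1)$. This group is free, so its Whitehead group vanishes. Since $H_2(V_1;\Z_2)=0$, normal invariants relative to the boundary are detected by the signature. The homotopy equivalence $V_0\to V_1$ is therefore normally bordant to the identity. The surgery obstruction of a normal bordism lies in $L_5(\Z[F])\cong H_1(F;\Z)$~\cite{Cappell}. It can be cancelled by summing with copies of $\pm S^1\times E_8$ along loops, where $E_8$ is Freedman's manifold. Five-dimensional surgery then yields the $s$-cobordism.
\end{proof}

\subsection{Covering data}

From now on we fix a reflection pair and an integer $n\geq 1$. For $e=(e_1,\ldots,e_n)\in\{0,1\}^n$, set
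$$ M(e):=M_{e_1}\cs\cdots\cs M_{e_n}\cs(\#^n{-M_0}).$$
All of our modifications will be made away from the fillings, and thus for all $e$ at once.

\begin{definition}
A \emph{covering datum} of degree $d$ is a triple $(E,B,\rho)$, where
\begin{itemize}
\item $E$ is a compact connected $4$-manifold whose boundary consists of $n$ copies of $S$;
\item $B$ is a closed oriented surface, possibly disconnected, in the interior of $E$;
\item $\rho\colon\pi_1(E\setminus B)\to\mathfrak S_d$ is a homomorphism to the symmetric group that sends meridians to transpositions and is trivial on each component of $\partial E$.
\end{itemize}
We write $\wh E\to E$ for the associated branched cover. The \emph{base} $N(e)$ is obtained from $E$ by gluing $-V_{e_i}$ to its $i$-th boundary component, for each $i$. The cover extends trivially over the fillings, and we denote its \emph{total space} by $Z(e)$.
\end{definition}

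\begin{remark}\label{rem:Independent}
The surjections $\pi_1(S)\to\pi_1(V_0)$ and $\pi_1(S)\to\pi_1(V_1)$ have the same kernel. By van Kampen's theorem, the maps
$$\pi_1(E\setminus B)\to\pi_1(N(e)\setminus B),\qquad \pi_1(E)\to\pi_1(N(e)),\qquad \pi_1(\wh E)\to\pi_1(Z(e))$$
are therefore surjective, with kernels that do not depend on $e$. For the last map we assume that $Z(e)$ is connected.
\end{remark}

The first two steps produce a covering datum whose base is $S^4$.

\begin{proposition}\label{prop:Surface}
There are integers $k,r\geq0$ and a covering datum of degree at least $8$ such that, for every $e$, the group $\pi_1(N(e))$ is free of rank $r$, the Euler characteristic is $\chi(N(e))=2-2r$, and $Z(e)\cong M(e)\cs Q_k$.
\end{proposition}

\begin{proposition}\label{prop:Sphere}
There are an integer $k\geq 0$ and a covering datum of degree at least $8$ such that $N(e)\cong S^4$ and $Z(e)\cong M(e)\cs Q_k$ for every $e$.
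\end{proposition}

The third step introduces one further summand.

\begin{notation}
Write $\pi_1(Q_2)=\langle x,t\rangle$ and set $w_q:=[x,t^{2q-1}xt^{1-2q}]$ for $q\geq1$. Let $\mathcal P$ be the class of manifolds obtained from $Q_2$ by surgery on disjoint loops representing $w_1,\ldots,w_q$, for some $q$ and with arbitrary framings.
\end{notation}

\begin{proposition}\label{prop:Tubes}
There are integers $d,k,g_0$ such that, for every $g\geq g_0$, there is a covering datum of degree $d$ in which $B$ is connected of genus $g$ and, for every $e$,
\begin{itemize}
\item $N(e)\cong S^4$ and $Z(e)\cong M(e)\cs Q_k\cs P(e)$ for some $P(e)\in\mathcal P$;
\item every connected simple $d$-fold cover of $N(e)$ branched along $B$ is equivalent to $Z(e)\to N(e)$.
\end{itemize}
\end{proposition}

The last step recovers the aspherical summands from the total space. We write $|e|:=\sum_i e_i$.

\begin{proposition}\label{prop:Cancel}
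Every $P\in\mathcal P$ satisfies $\cd(\pi_1(P))\leq 2$. If $P,P'\in\mathcal P$ and
$$M(e)\cs Q_k\cs P\cong M(e')\cs Q_k\cs P'$$
with $|e|\neq|e'|$, then $M_0\cong M_1$.
\end{proposition}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:Realisation}]
Take the covering datum of Proposition~\ref{prop:Tubes}. For $0\leq i\leq n$, choose $e$ with $|e|=i$ and let $\Sigma_i$ be the surface $B\subset N(e)\cong S^4$.

Given $e$ and $e'$, we form a cobordism from $N(e)$ to $N(e')$. Start with $E\times I$. Along its $j$-th side boundary, glue $-V_{e_j}\times I$ if $e_j=e_j'$, and the $s$-cobordism of Lemma~\ref{lem:sCob} otherwise. The result is an $h$-cobordism between $4$-spheres, and so it is homeomorphic to $S^4\times I$~\cite{Freedman}. By the sum formula for Whitehead torsion, the exterior of $B\times I$ is an $s$-cobordism relative to the boundary. Thus the $\Sigma_i$ are $s$-concordant.

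The first assertion follows from Propositions~\ref{prop:Tubes} and~\ref{prop:Cancel}, with $R_i=Q_k\cs P(e)$. An equivalence between $\Sigma_i$ and $\Sigma_j$ pulls back a connected simple $d$-fold branched cover to another such cover. By uniqueness, it lifts to a homeomorphism of the total spaces. The second assertion now follows from Proposition~\ref{prop:Cancel}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Apply Theorem~\ref{thm:Realisation} to the pair from Theorem~\ref{thm:OAI}, taking $g_0\geq2$. The $\Sigma_i$ are then $s$-concordant and pairwise inequivalent. Since $g\geq 2$, a homeomorphism between the boundaries $\Sigma_i\times S^1$ and $\Sigma_j\times S^1$ of two exteriors is isotopic to a circle bundle map~\cite{Waldhausen}, and so extends over the tubular neighbourhoods. Hence the exteriors are pairwise nonhomeomorphic.
\end{proof}

\section{Making the branch set a surface}\label{sec:Surface}

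The goal of this section is to prove Proposition~\ref{prop:Surface}. We first describe $M_\varepsilon$ as a cover branched along a $2$-complex. We then resolve the edges of this complex and remove its vertices by doubling.

\subsection{The quotient by the even labels}

The group $\ker(\ell)$ acts on $M_\varepsilon$ by translating the chamber index. The quotient map is
$$p\colon M_\varepsilon\to N_\varepsilon:=V_0\cup_S-V_\varepsilon.$$
It has degree $|A|/2\geq8$. Near a point that lies in exactly $j$ panels, it is modelled on the quotient of $\R^j\times\R^{4-j}$ by the group that changes the signs of an even number of the first $j$ coordinates. Thus $p$ is branched along the $2$-skeleton $K\subset S$ of the dual cell decomposition. Over a collar $S\times[-1,1]$, the map $p$ is PL and does not depend on $\varepsilon$. Over the rest of $N_\varepsilon$ it is a trivial cover.

Decompose a regular neighbourhood of $K$ in the collar into handles, one for each cell of $K$. The local models give the following description.
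\begin{itemize}
\item The preimage of a $0$-handle is a disjoint union of $4$-balls.
\item Over the $1$-handle $D^1\times D^3$ dual to a triangle $stu$, the components of the preimage are indexed by $A/\langle a_s,a_t,a_u\rangle$. Each maps by the product of $\id_{D^1}$ with the quotient of $D^3$ by the Klein four-group of rotations.
\item Over the $2$-handle $D^2\times D^2$ dual to an edge $st$, the components of the preimage are indexed by $A/\langle a_s,a_t\rangle$. Each maps by $(y,z)\mapsto(y,z^2)$.
\end{itemize}
We call these components \emph{lifted handles}. A lifted $1$-handle over $stu$ meets six lifted $2$-handles, which come in three \emph{opposite pairs}. The pair over $st$ has indices of the form $\alpha$ and $\alpha+a_u$.

\subsection{Resolving the branch set}

The next lemma is a variant of the extension results of Berstein and Edmonds~\cite{BE}.

\begin{lemma}\label{lem:Tangle}
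Let $\varphi\colon S^2\to S^2$ be a simple PL branched cover of degree four. For any partition of its six branch points into pairs, $\varphi$ extends to a simple branched cover $D^3\to D^3$ whose branch set consists of three arcs joining the given pairs.
\end{lemma}
\begin{proof}
Consider the cover of $D^3$ branched along three parallel unknotted arcs with monodromies $(12)$, $(23)$ and $(34)$. Its total space is a $3$-ball. On the boundary it restricts to a cover $\varphi_0$ with monodromy sequence
$$(12),(12),(23),(23),(34),(34).$$
By the theorem of L\"uroth and Clebsch (see~\cite{BE}), connected simple covers of $S^2$ with the same degree and number of branch points differ by homeomorphisms. So $\varphi\circ\wt\theta=\theta\circ\varphi_0$ for some PL homeomorphisms $\theta$ and $\wt\theta$ of $S^2$.

Consecutive transpositions in the sequence are equal or share one letter. The cube of the half twist exchanging the corresponding branch points therefore preserves the sequence, and lifts through $\varphi_0$. These cubes realise all permutations of the six points. We can thus arrange that $\theta$ takes the endpoints of the three arcs to the given pairs. Now extend $\theta$ and $\wt\theta$ by coning.
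\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Surface}]
Remove the interiors of the $0$-handles from $N_\varepsilon$, and their preimages from $M_\varepsilon$. Denote the results by $N_\varepsilon^\circ$ and $M_\varepsilon^\circ$. We modify the map $M_\varepsilon^\circ\to N_\varepsilon^\circ$, leaving the two manifolds unchanged.

On each lifted $2$-handle, compose $z\mapsto z^2$ with a homeomorphism of $D^2$ that fixes the boundary and moves the branch point. Do this so that different lifted $2$-handles have different branch points. Each face of $K$ is thereby replaced by disjoint parallel copies, one for each lifted $2$-handle.

On the part $D^1\times S^2$ of the boundary of a lifted $1$-handle, the new map is $\id\times\varphi$, with $\varphi$ as in Lemma~\ref{lem:Tangle}. Extend $\varphi$ over $D^3$ using the partition into opposite pairs, and take the product with $\id_{D^1}$. The tangles for different lifts of the same $1$-handle have disjoint endpoints. By general position, we can make them disjoint by composing with homeomorphisms of $D^3$ that fix the boundary.

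The outcome is a simple cover $M_\varepsilon^\circ\to N_\varepsilon^\circ$ branched along a properly embedded surface $B^\circ$, which consists of the copies of the faces joined by strips. It lies in the collar and does not depend on $\varepsilon$. To orient it, orient the face dual to $st$ arbitrarily, and give its copy indexed by $\alpha$ the sign $(-1)^{\lambda_{st}(\alpha)}$. A strip joins corresponding sides of two parallel copies indexed by $\alpha$ and $\alpha+a_u$. These copies have opposite signs by Definition~\ref{def:Labelling}(3), so the orientation extends over the strips.

Gluing along the boundary spheres gives a simple cover
$$M_\varepsilon^\circ\cup-M_0^\circ\longrightarrow N_\varepsilon^\circ\cup-N_0^\circ,$$
branched along the closed oriented surface $B^\circ\cup-B^\circ$. Take these covers for $\varepsilon=e_1,\ldots,e_n$. Form the connected sum of their bases at points of the collars away from the branch sets, and match up the sheets. The total space consists of the $M_{e_i}$ and $n$ copies of $-M_0$, joined by necks, so it is $M(e)\cs Q_k$. Let $N(e)$ be the base, and let $E$ be the complement of the interiors of the $n$ fillings $-V_{e_i}$, shrunk to avoid the collars. This defines the covering datum.

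Finally, $\pi_1(N_\varepsilon)\cong\pi_1(V_0)$ is free, and $\chi(N_\varepsilon)=2\chi(V_0)=2-2\operatorname{rank}\pi_1(N_\varepsilon)$. These two properties also hold for $S^1\times S^3$ and are preserved by connected sums. They therefore hold for $N(e)$.
\end{proof}

\section{Making the base a sphere}\label{sec:Sphere}

This section proves Proposition~\ref{prop:Sphere}. Surgery on a basis of $\pi_1(N(e))$ turns the base into $S^4$. We enlarge the cover beforehand, so that the induced surgeries on the total space only remove summands that we have added.

\begin{construction}[Adding a labelled sphere]\label{cons:Sphere}
Given a covering datum, fix a small ball $D\subset E\setminus B$ containing the basepoint, and number the sheets over $D$. To \emph{add a sphere labelled $(ab)$}, enlarge $B$ by a small unknotted $2$-sphere in $D$, split from any previously added spheres, and give its meridian the monodromy $(ab)$.

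The double cover of a $4$-ball branched along an unknotted interior $2$-sphere is $S^3\times I$. The effect on the total space is therefore to add a neck between the sheets $a$ and $b$. The lifts of the new meridian that start on these two sheets cross the neck once, and its other lifts are nullhomotopic.
\end{construction}

We will use the following form of handle cancellation. Suppose that a loop $c$ meets the middle $3$-sphere of a neck transversely in one point. Then surgery on $c$, with either framing, gives the same manifold as deleting the neck. Indeed, both operations replace a regular neighbourhood of the union of $c$ and the $3$-sphere by a ball. In particular, loops that miss this union are unaffected.

\begin{proof}[Proof of Proposition~\ref{prop:Sphere}]
Start with the datum of Proposition~\ref{prop:Surface}, and call its degree $d_0$. By Remark~\ref{rem:Independent}, there are based loops $\gamma_1,\ldots,\gamma_r$ in $E\setminus B$ that represent a basis of $\pi_1(N(e))$ for every $e$. Add spheres labelled $(a,a+1)$ for $1\leq a<d_0$. After multiplying each $\gamma_j$ by a word in their meridians, we have $\rho(\gamma_j)=1$. The total space is still of the form $M(e)\cs Q_k$; call it $Y(e)$.

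Next add $r$ unbranched sheets, denoted $1^*,\ldots,r^*$. The total space becomes the disjoint union of $Y(e)$ and $r$ copies of $N(e)$. For $1\leq j\leq r$ and $1\leq a\leq d_0$, add two spheres labelled $(a\,j^*)$. Denote their meridians by $\mu_{ja}$ and $\mu_{ja}'$, and the corresponding necks by $C_{ja}$ and $C_{ja}'$. Set
$$\gamma_j':=\gamma_j\prod_{a=1}^{d_0}\mu_{ja}\mu_{ja}'.$$
These loops still represent a basis of $\pi_1(N(e))$, and $\rho(\gamma_j')=1$. Represent them by disjoint circles in $E\setminus B$ and perform surgery on these circles. This gives a new covering datum. Its base is simply connected and has Euler characteristic $(2-2r)+2r=2$, so it is homeomorphic to $S^4$~\cite{Freedman}.

The total space changes by surgery on all the lifts of the $\gamma_j'$. Only the homotopy classes of these lifts matter for what follows, and we treat them in three groups.

First consider the lift of $\gamma_j'$ starting on the sheet $b^*$, where $b\neq j$. It is homotopic to $\gamma_j$ in the $b$-th copy of $N(e)$. Surgery on these $r-1$ loops turns that copy into a closed manifold with fundamental group $\Z$, generated by $\gamma_b$, and Euler characteristic zero. This manifold is $S^1\times S^3$ by~\cite[Theorem 10.7A]{FQ}. Regard it as a $4$-sphere with a neck $C_b$ that misses the lift of $D$.

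Second, the lift of $\gamma_j'$ starting on the sheet $j^*$ follows $\gamma_j$ in the $j$-th copy and then stays in the preimage of $D$. Up to homotopy it crosses $C_j$ once, and none of the other remaining lifts meets $C_j$. Surgery on these lifts deletes the necks $C_j$.

Finally, for $a\leq d_0$, the lift of $\gamma_j'$ starting on the sheet $a$ follows a loop in $Y(e)$, crosses $C_{ja}$, and returns through $C_{ja}'$. It is now the only lift that meets $C_{ja}'$. Surgery on these lifts deletes the necks $C_{ja}'$.

What remains is $Y(e)$, joined to $r$ copies of $S^4$ by the necks $C_{ja}$. This manifold is again of the form $M(e)\cs Q_k$, with $k$ independent of $e$.
\end{proof}

\section{Making the surface connected and the cover unique}\label{sec:Tubes}

This section proves Proposition~\ref{prop:Tubes} by attaching tubes to the branch set. Section~\ref{sub:Chords} describes the lifts of meridians, and Section~\ref{sub:Tubes} uses this description to choose the tubes.

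\subsection{Meridians and chords}\label{sub:Chords}

\begin{notation}
Let $Z\to S^4$ be a connected simple cover of degree $d\geq5$, branched along a closed oriented surface $B$. Write $\Pi:=\pi_1(S^4\setminus B)$, let $\rho\colon\Pi\to\mathfrak S_d$ be the monodromy, and let $z_1,\ldots,z_d$ be the preimages of the basepoint. By a \emph{meridian} we mean any conjugate of a positively oriented meridian of a component of $B$. Meridians generate $\Pi$. The image of $\rho$ is transitive and generated by transpositions, so $\rho$ is surjective.

For $i\neq j$, a \emph{chord} from $i$ to $j$ is a homotopy class, relative to the endpoints, of paths in $Z$ from $z_i$ to $z_j$. We do not distinguish a chord from its reverse, except when concatenating.
\end{notation}

Let $\mu$ be a meridian with $\rho(\mu)=(ij)$. Its lift starting at $z_i$ determines a chord $c(\mu)$. Shrinking the meridian circle onto $B$ shows that the lift starting at $z_j$ is the reverse chord, and that the other lifts are nullhomotopic in $Z$. The lifts of $\mu^{-1}$ have the same description. This gives two rules.
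\begin{itemize}
\item[(C1)] If $c(\mu)$ runs from $i$ to $j$ and $c(\nu)$ runs from $j$ to $k\neq i$, then $c(\nu^{-1}\mu\nu)=c(\mu)c(\nu)$.
\item[(C2)] If $c(\mu)$ and $c(\nu)$ have no common endpoint, then $c(\nu^{-1}\mu\nu)=c(\mu)$.
\end{itemize}

\begin{lemma}\label{lem:Chords}
For every chord $\eta$ and every component of $B$, there is a meridian $\mu$ of that component with $c(\mu)=\eta$.
\end{lemma}
\begin{proof}
Call a chord \emph{realised} if it is the chord of a meridian of some component. Since $\rho$ is surjective, any two of the $z_i$ are joined by a realised chord.

We first show that every chord $\eta$ is realised. A representative of $\eta$ can be pushed off the preimage of $B$, and is then the lift of a word in meridians. Hence $\eta=\eta_1\cdots\eta_q$ is a concatenation of realised chords. Suppose that $q>1$. If two consecutive factors have distinct outer endpoints, then (C1) shortens the product. Otherwise the path alternates between two points $z_i$ and $z_j$, and $q\geq3$. Say that $\eta_1$ runs from $i$ to $j$, and take a realised chord $\zeta$ from $j$ to some $k\notin\{i,j\}$. Four applications of (C1) show that
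$$\eta_1\eta_2\eta_3=(\eta_1\zeta)\big((\zeta^{-1}\eta_2)\eta_3\big)$$
is realised, which again shortens the product. By induction, $\eta$ is realised.

By (C1), conjugating a meridian can now move either end of its chord, along any path, to any point of the fibre other than the two current endpoints. Start with a meridian of the given component. Move one end of its chord to a point that is not an endpoint of this chord or of $\eta$. If necessary, move the other end to the initial point of $\eta$. Finally move the first end to the terminal point of $\eta$, along the path that makes the chord equal to $\eta$.
\end{proof}

\begin{definition}
Let $w$ be a free homotopy class of loops in $Z$. A pair of meridians $(\mu,\nu)$ is a \emph{$w$-pair} if $\rho(\mu)=\rho(\nu)$ and the loop $c(\mu)c(\nu)^{-1}$ represents $w$, up to orientation.
\end{definition}

By Lemma~\ref{lem:Chords}, any meridian $\mu$ belongs to a $w$-pair $(\mu,\nu)$, and $\nu$ can be taken on any component of $B$. The next lemma shows that, for a single $w$, these pairs characterise $\rho$.

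\begin{lemma}\label{lem:Rigid}
Fix $w$, and let $\rho'\colon\Pi\to\mathfrak S_d$ be a surjection that sends meridians to transpositions. If $\rho'(\mu)=\rho'(\nu)$ for every $w$-pair $(\mu,\nu)$, then $\rho'$ is conjugate to $\rho$.
\end{lemma}
\begin{proof}
Two meridians with the same chord form $w$-pairs with a common third meridian. Therefore $\rho'(\mu)=\tau(c(\mu))$ for a function $\tau$ from chords to transpositions. By (C2), chords without a common endpoint have commuting images.

Choose paths $\beta_i$ from $z_1$ to $z_i$ and set $\tau_{ij}:=\tau(\beta_i^{-1}\beta_j)$. By (C1), we have $\tau_{jk}\tau_{ij}\tau_{jk}=\tau_{ik}$ for distinct $i,j,k$. The $\tau_{i,i+1}$ thus satisfy the Coxeter relations, and there is an endomorphism $\psi$ of $\mathfrak S_d$ with $\psi((ij))=\tau_{ij}$.

Suppose that $\psi$ is not injective. Since $d\geq5$, its kernel contains the alternating group, and all the $\tau_{ij}$ are equal. Given a chord $\eta$, we can choose $i,j$ away from its endpoints. So this common transposition commutes with every $\tau(\eta)$. This is impossible, because the $\tau(\eta)$ generate $\mathfrak S_d$.

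Hence $\psi$ is an automorphism that preserves transpositions, and so it is inner. After conjugating $\rho'$, we may assume that $\tau_{ij}=(ij)$. If $\eta$ runs from $i$ to $j$, then $\tau(\eta)$ commutes with all permutations of the other $d-2\geq3$ letters. This forces $\tau(\eta)=(ij)$, and so $\rho'=\rho$.
\end{proof}

\subsection{Attaching tubes}\label{sub:Tubes}

A pair of meridians $(\mu,\nu)$ gives a path from $B$ to itself, obtained by joining the two paths from the basepoint to $B$. Homotope it to an embedded arc, and attach to $B$ an orientation-compatible tube along this arc. The group of the new surface is the quotient of $\Pi$ by the relation $\mu=\nu$; see~\cite{Boyle}. The following observation underlies Montesinos' construction in~\cite{Montesinos}.

\begin{lemma}\label{lem:Tube}
If $(\mu,\nu)$ is a $w$-pair, then $\rho$ descends to the group of the tubed surface. The new total space is obtained from $Z$ by surgery on a loop representing $w$.
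\end{lemma}
\begin{proof}
The first assertion holds because $\rho(\mu)=\rho(\nu)$. A $4$-ball neighbourhood of the arc meets $B$ in two trivial discs with the same monodromy. Its preimage consists of $d-2$ balls and the double branched cover, which is $S^1\times D^3$. The core circle is the union of the two lifts of the arc, and is freely homotopic to $c(\mu)c(\nu)^{-1}$. Tubing replaces the discs by an unknotted annulus with the same boundary. This leaves the $d-2$ balls unchanged and replaces $S^1\times D^3$ by $D^2\times S^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Tubes}]
Start with the datum of Proposition~\ref{prop:Sphere}, and add three spheres labelled $(12)$ as in Construction~\ref{cons:Sphere}. The three new necks give a decomposition
$$Z(e)\cong M(e)\cs Q_k\cs Q_2$$
for some $k$. Here the punctured summand $Q_2$ lies in $\wh E$ and does not depend on $e$. Regard the words $w_1,w_2,\ldots$ as loops in this summand.

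Apply the preceding lemmas with $e=(0,\ldots,0)$. Since $\Pi$ is finitely generated, there are finitely many surjections $\rho'\colon\Pi\to\mathfrak S_d$. We choose a finite list of pairs, in which the $q$-th entry is a $w_q$-pair, as follows.
\begin{itemize}
\item Using Lemma~\ref{lem:Chords}, choose pairs that join one component of $B$ to each of the others.
\item For each surjection $\rho'$ that sends meridians to transpositions and is not conjugate to $\rho$, use Lemma~\ref{lem:Rigid} to choose a pair $(\mu,\nu)$ with $\rho'(\mu)\neq\rho'(\nu)$.
\end{itemize}
By Remark~\ref{rem:Independent} and general position, the corresponding arcs can be taken to be disjoint and to lie in $E$. Attaching the tubes gives a covering datum whose branch surface is connected. Let $g_0$ be its genus. Each further entry in the list raises the genus by one, so every $g\geq g_0$ occurs.

The bases $N(e)$ are unchanged. The tubes induce surgeries on loops in $\wh E$ that represent $w_1,w_2,\ldots$ in $Z(0,\ldots,0)$. By Remark~\ref{rem:Independent}, they represent these words in every $Z(e)$. We can therefore isotope them into the summand $Q_2$. The new total space is $M(e)\cs Q_k\cs P(e)$ with $P(e)\in\mathcal P$.

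It remains to prove uniqueness. By Remark~\ref{rem:Independent}, neither the group of the tubed surface nor its set of meridians depends on $e$. The monodromy of a connected simple $d$-fold cover branched along the tubed surface is surjective. It pulls back to a surjection $\rho'\colon\Pi\to\mathfrak S_d$ that sends meridians to transpositions and agrees on the two members of each chosen pair. By the choice of the list, $\rho'$ is conjugate to $\rho$.
\end{proof}

\section{Cancelling connected summands}\label{sec:Cancel}

This section proves Proposition~\ref{prop:Cancel}. Section~\ref{sub:Planar} establishes an embedding property for the universal covers of all the summands. Section~\ref{sub:Recover} uses it to embed one punctured aspherical summand in another.

\subsection{Planar $4$-manifolds}\label{sub:Planar}

\begin{definition}
A $4$-manifold is \emph{planar} if every compact subset of its interior has an open neighbourhood that embeds in $S^4$.
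\end{definition}

For example, the universal cover of $Q_k$ is an open subset of $S^4$, and so it is planar.

\begin{lemma}\label{lem:PlanarSums}
The following assertions hold.
\begin{enumerate}
\item If $X$ and $U$ have no boundary and $U$ is planar, then every compact subset of $X\cs U$ has an open neighbourhood that embeds in $X$.
\item A boundary connected sum of two planar manifolds is planar.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), embed a large compact part of $U$, including the ball used for the connected sum, in $S^4$. By the Schoenflies theorem, the closed complement of this ball is again a ball. Identify it with the ball removed from $X$.

For (2), attach exterior collars to the two manifolds. For each of them, embed in $S^4$ a large compact part together with a closed exterior collar on the gluing $3$-ball. This collar is a locally flat $4$-ball. Its closed complement is a ball that contains the compact part and has the gluing $3$-ball in its boundary. The union of these two complementary balls along the $3$-ball is again a ball.
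\end{proof}

The next lemma uses Davis' description of the universal cover of a reflection manifold~\cite{Davis}. This description also plays a role in the construction of smoothly exotic aspherical $4$-manifolds~\cite{DHHRS}.

\begin{lemma}\label{lem:DavisPlanar}
The universal covers of $M_0$ and $M_1$ are contractible and planar.
\end{lemma}
\begin{proof}
We first show that the universal cover $\wt V$ of a graph filling is planar. Since free groups are residually finite, any compact subset of $\wt V$ embeds in a finite cover $V'$, which is a graph filling of its boundary. If $\pi_1(V')$ has rank $r$, then the double $V'\cup-V'$ has the same fundamental group and has Euler characteristic $2-2r$. Surgery on a basis of loops lying in $-V'$ turns the double into $S^4$~\cite{Freedman}. Thus $V'$ embeds in $S^4$.

The manifolds $\wt V_0$ and $\wt V_1$ have the same boundary, and its lifted triangulation is flag. Let $W$ be the associated right-angled Coxeter group. For each $w\in W$ take a copy of $\wt V_0$ if $w$ has even length and of $\wt V_\varepsilon$ otherwise. Glue the copies indexed by $w$ and $ws$ along the panel of $s$. Call the result $U$. Sending each generator to the label of its image in $S$ defines a map $U\to M_\varepsilon$, which is a covering by Definition~\ref{def:Labelling}(1).

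A compact subset of $U$ lies in finitely many chambers. Enlarge their index set so that it contains all initial segments of reduced words for its elements, and order it by length. A chamber indexed by $w\neq1$ meets the union of the earlier ones in the panels of those $s$ for which $ws$ is shorter than $w$. These vertices span a simplex, so the union of their panels is a $3$-ball~\cite[Sections 8 and 10]{Davis}. The finite union is therefore an iterated boundary connected sum of copies of $\pm\wt V_0$ and $\pm\wt V_1$. It is contractible, and it is planar by Lemma~\ref{lem:PlanarSums}. The same then holds for $U$, which is consequently the universal cover.
\end{proof}

\begin{lemma}\label{lem:PPlanar}
If $P\in\mathcal P$, then $\cd(\pi_1(P))\leq2$ and the universal cover $\wt P$ is planar.
\end{lemma}
\begin{proof}
Let $L$ be the $2$-complex of the presentation $\langle x,t\mid w_1,\ldots,w_q\rangle$. We claim that, for every finite nonempty set of $2$-cells of $\wt L$, some edge is traversed exactly once in total by their attaching maps.

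Pass to the infinite cyclic cover of $L$ defined by the exponent sum of $t$, and collapse its line of $t$-edges. The result is a complex $L'$ with one vertex, edges $x_i$ for $i\in\Z$, and squares $[x_i,x_{i+2j-1}]$ for $1\leq j\leq q$. This is a subcomplex of the product of two roses, one on the even-indexed edges and one on the odd-indexed edges. Hence $\wt{L'}$ maps locally injectively to a product of two trees. The squares and edges of $\wt{L'}$ correspond to the $2$-cells and $x$-edges of $\wt L$.

A finite nonempty set of squares projects to a finite forest in the first tree. Choose a leaf of this forest, and a square of the set lying over the edge at that leaf. By local injectivity, the side of this square lying over the leaf belongs to no other square of the set. The four sides of a square are distinct, so the claim follows.

It follows that every finite subcomplex of $\wt L$ collapses to a graph. Thus $L$ is aspherical, and $\pi_1(P)=\pi_1(L)$ has cohomological dimension at most two.

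Write $P=\partial T$, where $T$ is a $5$-dimensional handlebody with one handle for each cell of $L$. Since homotopy implies isotopy for the attaching circles, we may assume that they cross the $1$-handles exactly as the words $w_j$ prescribe. By the claim, the $2$-handles of any finite connected subhandlebody $T_0\subset\wt T$ can be cancelled against $1$-handles, one at a time and whatever their framings. Hence $T_0$ is a $1$-handlebody, and $\partial T_0\cong Q_m$ for some $m$.

Let $X\subset\wt P=\partial\wt T$ be a compact connected submanifold of codimension zero. Choose $T_0$ so large that $X\subset\partial T_0$ and that $\pi_1(X)\to\pi_1(T_0)\cong\pi_1(\partial T_0)$ is trivial. Then $X$ lifts to the universal cover of $Q_m$, and so embeds in $S^4$.
\end{proof}

\subsection{Recovering the aspherical summands}\label{sub:Recover}

\begin{proof}[Proof of Proposition~\ref{prop:Cancel}]
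The first assertion is part of Lemma~\ref{lem:PPlanar}. For the second, use the given homeomorphism to regard both connected sums as decompositions of one manifold $Z$. Each of them has $2n$ summands of the form $\pm M_\varepsilon$, which we call its \emph{principal summands}.

The fundamental group of a principal summand is one-ended and has cohomological dimension four. The groups of the other summands have cohomological dimension at most two. By the Kurosh subgroup theorem, the group of a principal summand of either decomposition is conjugate into the group of a principal summand of the other. In a free product, distinct conjugates of the factors intersect trivially. We therefore obtain a bijection between the principal summands of the two decompositions, under which corresponding summands have conjugate groups in $\pi_1(Z)$.

Let $X$ and $X'$ be corresponding summands. We show that $X\cong X'$. Let $\wh Z$ be the cover of $Z$ associated with $\pi_1(X')$. It is a connected sum, indexed by a tree, of one copy of $X'$ and of universal covers of summands. These universal covers are planar by Lemmas~\ref{lem:DavisPlanar} and~\ref{lem:PPlanar}. A compact subset of $\wh Z$ lies in the part indexed by a finite subtree containing the vertex of $X'$. Removing the other vertices one leaf at a time with Lemma~\ref{lem:PlanarSums}(1), we find that this subset has a neighbourhood that embeds in $X'$.

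Since $\pi_1(X)$ is conjugate to $\pi_1(X')$, the punctured summand $X\setminus\operatorname{int}D^4$ lifts to $\wh Z$. It therefore embeds in $X'$, with bicollared boundary. This means that
$$X'\cong X\cs R$$
for some closed $4$-manifold $R$, up to orientation. The manifolds $X$ and $X'$ are homotopy equivalent, because $M_0$ and $M_1$ are. Grushko's theorem gives $\pi_1(R)=1$, and comparing Euler characteristics gives $\chi(R)=2$. Thus $R\cong S^4$ by~\cite{Freedman}, and $X\cong X'$.

If $M_0$ and $M_1$ were not homeomorphic, then the two decompositions would have respectively $|e|$ and $|e'|$ principal summands homeomorphic to $M_1$. The bijection would then give $|e|=|e'|$, contrary to the hypothesis.
\end{proof}

\end{document}
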